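\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
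\newcommand{\sT}{\mathcal T}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\p}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\ap}{{\alpha'}}
\newcommand{\reg}{\int^{\mathrm{reg}}}

\begin{document}

\title{Feynman Amplitudes and Limits of String Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini, Bloch, Burgos Gil and Fres\'an found the low-energy limit of the integrand of a string amplitude. We treat the measure and the integral. In every genus, the bosonic string amplitude, with the mass of the lightest state as a free parameter, has a complete asymptotic expansion as a sum over stable graphs of dimensionally regularized Feynman amplitudes with local vertices. We also expand in Feynman integrals the amplitude continued past the tachyon threshold and, with no regulator, the amplitudes of logarithmic measures of finite mass.
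\end{abstract}
\maketitle

\section{Introduction}

Feynman amplitudes are expected to emerge from string amplitudes when $\ap$, the square of the string length, tends to zero. Amini, Bloch, Burgos Gil and Fres\'an \cite{ABBF} made this a question about the asymptotic of
\begin{equation}\label{string}
\int_{\sM_{g,n}}\exp(-\ii\ap\sF)\,d\nu_{g,n},\qquad
\sF=\sum_{i,j}\langle\p_i,\p_j\rangle\,\mathfrak g'_{\mathrm{Ar}}(\sigma_i,\sigma_j).
\end{equation}
Here the $\p_i$ are momenta with sum zero, the $\sigma_i$ are the marked points, and $\mathfrak g'_{\mathrm{Ar}}$ is the regularized Arakelov Green function. They singled out two problems, the convergence of the integrand and that of the measure. Their main result \cite[Thm.~1.1]{ABBF} solves the first. If $\langle\p_i,\p_i\rangle=0$ for all $i$, and the curve degenerates to a stable curve with dual graph $G$ so that the parameters $t_e$ of the nodes satisfy $-\ap\log|t_e|\to Y_e>0$, then $\ap\sF$ tends to the ratio $\phi_G/\psi_G$ of the Symanzik polynomials at $Y$. In this paper we solve the second problem, and then determine the asymptotic of the integral itself to all orders.

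\smallskip

Throughout $2g-2+n>0$, and integrals over moduli spaces are orbifold integrals. We record the momenta in a complex symmetric $n\times n$ matrix $\bs$ whose rows sum to zero and whose real part is positive semidefinite. This covers Euclidean momenta, $s_{ij}=\p_i\cdot\p_j$, and all Minkowski momenta, on shell or not, $s_{ij}=\ii\langle\p_i,\p_j\rangle$. The dimension $D$ is a complex parameter.

Let $\lambda$ be the Hodge line bundle and $\delta$ the boundary divisor of $\Mb_{g,n}$. We fix smooth metrics on $\lambda$, on $\sO(\delta)$ and on the tangent lines at the marked points, compatible with restriction to the boundary (Proposition \ref{metrics}). They give three functions on $\sM_{g,n}$: the regularized height $Q(\bs)$, equal to $\ii\sF$ for Minkowski momenta on shell; the squared ratio $\Psi$ of the $L^2$ metric on $\lambda$ to the fixed one; and $L=-\log\|1_\delta\|$, where $1_\delta$ is the canonical section of $\sO(\delta)$. The Polyakov measure is the case $D=26$ of
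\begin{equation}\label{nu}
d\nu_{g,n}=e^{2L}\,\Psi^{-D/2}\,d\kappa_{g,n},
\end{equation}
where $\kappa_{g,n}$, the squared norm of the Mumford form, has logarithmic poles along $\delta$. The factor $e^{2L}$ is the tachyon singularity, and it makes \eqref{string} diverge. We therefore consider
\begin{equation}\label{ampl}
\sA_{g,n}(\bs,w)=\int_{\sM_{g,n}}e^{-Q(\bs)-wL}\,d\nu_{g,n},\qquad \Re w>2.
\end{equation}
Formally, \eqref{string} is $\sA_{g,n}(\ap\bs,0)$. Putting $w=2+\ap\mu$ instead assigns the squared mass $\mu$ to the lightest state, as is usual in scalar field theory limits \cite{Sc,FMR}.

\smallskip

Let $G$ be a stable graph with edge set $E$ and first Betti number $h$. Each vertex $v$ has a genus $g_v$ and a valence $n_v$, and we call $G$ \emph{cubic} if $(g_v,n_v)=(0,3)$ for all $v$. The Feynman amplitude of $G$ is
\[
I_G=\int_{\R_{>0}^E}e^{-\phi_G/\psi_G-\mu\sum Y_e}\,d\pi_G,\qquad d\pi_G=\psi_G^{-D/2}\prod_e dY_e,
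\]
where $\phi_G$ is formed with $s_{ij}$ in place of $\langle\p_i,\p_j\rangle$. We write $I_G[N]$ for the amplitude with a numerator $N$, a polynomial in $\mu$ and in the scalar products $\bk$ of the internal and external momenta. It is meromorphic in $D$ (Section \ref{sec:feyn}), and we apply $I_G$ to formal power series term by term.

Our first result gives the limit of the integrand together with the measure. Near a stable curve with dual graph $G$ we use the coordinates $t_e=\exp(-Y_e/\ap+\ii\theta_e)$ of Proposition \ref{local}, completed by coordinates along the stratum.

\begin{thm}[cf. Section \ref{sec:polyakov}]\label{A}
As $\ap\to0$, the density of $\ap^{|E|-hD/2}e^{-\ap Q(\bs)-(2+\ap\mu)L}d\nu_{g,n}$ converges locally uniformly, with error $O(\ap)$, to that of
\[
e^{-\phi_G/\psi_G-\mu\sum Y_e}\,d\pi_G\ \prod_e\frac{d\theta_e}{2\pi}\ \prod_v e^{-2L}d\nu_{g_v,n_v}.
\]
\end{thm}

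This limit cannot simply be integrated, since the $I_G$ diverge in general and different graphs come with different powers of $\ap$. To state the integrated result, consider a series $\sum_{h=0}^g\sum_{j\ge j_0}c_{h,j}(D)\ap^{hD/2+j}$, with $j\in\Z$, whose coefficients are meromorphic and have only rational poles. We say that a function of $(\ap,D)$ is asymptotic to it, and write $\sim$, if the following holds for every $D_0$ under consideration and every real $M$ not of the form $h\Re D_0/2+j$:
\begin{quote}
the sum of the terms with $h\Re D_0/2+j<M$ is holomorphic at $D_0$, and it differs from the function by $O(\ap^M)$, uniformly for $D$ near $D_0$.
\end{quote}
In particular the poles cancel. At rational $D_0$ the cancellation produces powers of $\log\ap$. These are at most $(\log\ap)^g$, because the finite sum is annihilated by $\prod_{h,j}(\ap\partial_\ap-hD/2-j)$ and at most $g+1$ exponents coincide.

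\begin{thm}[cf. Section \ref{sec:vertices}]\label{B}
There are formal power series $V_{g,n}(\bs,\mu)$, symmetric in the legs and with coefficients meromorphic in $D$, such that $V_{0,3}(0,0)=1$ and, for all $g$, $n$, $\bs$, $D$ and all $\mu$ with $\Re\mu>0$,
\[
\sA_{g,n}(\ap\bs,2+\ap\mu)\ \sim\ \sum_G\frac{\ap^{hD/2-|E|}}{|\Aut G|}\,
I_G\Big[\prod_vV_{g_v,n_v}(\ap\bk_v,\ap\mu)\Big].
\]
The sum runs over the stable graphs of genus $g$ with $n$ legs, and $\bk_v$ is the matrix of scalar products of the momenta entering $v$.
\end{thm}

Thus one scalar field theory, with vertices $V_{g,n}$, reproduces the amplitudes of all genera to all orders. The theorem also shows when the naive passage to the limit is correct.

\begin{cor}\label{Bcor}
If $\Re D<2$ and $\Re\mu>0$, then
\[
\lim_{\ap\to0}\ap^{3g-3+n-gD/2}\sA_{g,n}(\ap\bs,2+\ap\mu)=\sum_{G\ \mathrm{cubic}}\frac{I_G}{|\Aut G|},
\]
and the integrals $I_G$ converge absolutely. If $g\ge1$, and $\bs$, $\mu>0$ and $D\ge2$ are real, the limit is $+\infty$.
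\end{cor}

For $D=26$ the cubic graphs enter at order $\ap^{10g+3-n}$, and their ultraviolet poles are cancelled by graphs with vertices of positive genus.

Our last result does not shift the mass, and it allows any density with logarithmic poles. Its first part concerns the integral \eqref{string} exactly as written.

\begin{thm}[cf. Section \ref{sec:general}]\label{Cthm}
Let $\kappa$ be a logarithmic density on $\Mb_{g,n}$ (Definition \ref{logdens}). In each of the following cases there are formal power series $N_G$, with coefficients meromorphic in $D$, such that
\[
A(\ap)\sim\sum_G\ap^{hD/2-|E|}I_G[N_G(\ap\bk,\ap\mu)].
\]
\begin{enumerate}
\item The measure $\Psi^{-D_0/2}|\kappa|$ is finite for a real number $D_0$, the dimension $D$ is near $D_0$, $\mu=0$, and $A(\ap)=\int e^{-\ap Q(\bs)}\Psi^{-D/2}d\kappa$. In this case $N_G(0,0)=\Res_G\kappa/|\Aut G|$ for cubic $G$.
\item $\Re\mu>0$ and $A(\ap)=\sA(\ap\bs,\ap\mu)$, where $\sA$ is defined by \eqref{nu} and \eqref{ampl} with $\kappa$ in place of $\kappa_{g,n}$, and is continued analytically in $w$ below the point $w=2$. For small $\bs$ this continuation exists and reaches $\{\Re w>0,\ |w|<1/2\}$.
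\end{enumerate}
\end{thm}

Part (1) applies to the type II four-graviton integrals in genus one and two (Example \ref{typeII}), and part (2) to the Polyakov measure.

\begin{remark}
One cannot put $\mu=0$ in Theorem \ref{B} in general, since a bridge carrying no momentum contributes a factor $1/\mu$. In Theorem \ref{Cthm} we do not prove that $N_G$ factors over the vertices, and we do not identify the massless field theory. No convergence of the series is claimed.
\end{remark}

The proof of Theorem \ref{B} has three steps. First, the functions $Q$, $\Psi$, $L$ and the Mumford form factor along each boundary stratum. Next, an inclusion--exclusion over the strata writes the amplitude exactly as a finite sum of graph integrals whose vertices are measures with exponential moments. Finally, these integrals are expanded by a Mellin transform in Hepp sectors.

\smallskip

We close with a word on earlier work. The estimates of \cite{ABBF} have been extended to general biextension metrics on families of abelian varieties \cite{BHJ}, and to the Arakelov Green function by de Jong \cite{dJ}, Faltings \cite{Fa} and Amini--Nicolussi \cite{AN}. Those results concern the integrand. Tropical limits of logarithmic volume forms were studied by Boucksom and Jonsson \cite{BJ}. The factorization of the Mumford isomorphism is known, and our argument for it is the one used by Freixas \cite{Fr}. In physics, Tourkine \cite{T} formulated the field theory limit as a sum over stable graphs, with vertices of positive genus as counterterms, and noted the lack of a general constructive proof. Computations in low genus include \cite{FMR,GV,DG}. Our exact formula is a scalar counterpart of Sen's Wilsonian effective action \cite{Se}, and our metrics play the role of the local coordinates of string field theory \cite{Z}. We also borrow loop momenta on Riemann surfaces \cite{DP1}, Witten's rotation of contours \cite{W}, sectors and analytic regularization \cite{He,Sp}, and the pattern of the large mass expansion \cite{Sm}. To our knowledge, an expansion of the integrals in arbitrary genus had not been proved.

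\smallskip

Section \ref{sec:sym} contains the linear algebra of Symanzik polynomials and the definition of $I_G[N]$. Section \ref{sec:deg} deals with degenerating curves and proves Theorem \ref{A}. In Section \ref{sec:asym} we expand graph integrals, and in Section \ref{sec:conv} we prove the remaining results.

\section{Symanzik polynomials}\label{sec:sym}

\subsection{Flows and contractions}
A \emph{flow} on a stable graph $G$ is a real function $k$ on the half-edges, legs included, which sums to zero at each vertex and on each edge. Flows form a vector space $X_G$, with the Euclidean norm $|k|$. For the graph without edges this is $X_n=\{p\in\R^n:\sum p_i=0\}$. A quadratic form on $X_G$ will also be viewed as a linear form on $\Sym^2X_G\otimes\C$, so that forms on $X_n$ can be evaluated at $\bs$. For $y=(y_e)$ we write $[y]$ for the form $\sum y_ek_e^2$, and we put $|y|=\sum|y_e|$.

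For $S\subset E$, let $G_S$ be obtained by contracting the edges outside $S$, and let $h_S$ be its first Betti number. The restriction $X_G\to X_{G_S}$ is onto, with kernel $H^S=H_1(G\setminus S,\R)$. We put $H=H^\emptyset$, and we take determinants on $H^S$ in an integral basis. If a complex quadratic form $B$ on $X_G$ is nondegenerate on $H^S$, its Schur complement $B/H^S$ is the form on $X_{G_S}$ given by the critical values of $B$ on the complexified fibres:
\begin{equation}\label{schur}
(B/H^S)(k)=B(k)-{}^tb\,(B|_{H^S})^{-1}b,\qquad b=B(k,\cdot)|_{H^S}.
\end{equation}
For $y\in\R_{>0}^E$ one has $\det[y]|_H=\psi_G$ and $[y]/H=\phi_G/\psi_G$, see \cite[\S2]{ABBF}. We call the latter form $q_G(y)$. Its value at $p$ is the minimum of $[y]$ over the flows equal to $p$ on the legs. Removing circulations along directed cycles decreases the $|k_e|$, so the minimizing flow satisfies
\begin{equation}\label{current}
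|k_e|\le\textstyle\sum_i|p_i|.
\end{equation}
Hence $q_G$ extends to a Lipschitz function on $\R_{\ge0}^E$, equal to $q_{G_U}$ on the face $\R_{\ge0}^U$. Note that $\Re q_G(y)(\bs)\ge0$.

We shall need complex forms. Put $\zeta=e^{-\ii\pi/3}$ and $B'=\Re(\zeta B)$, and let $\Sigma\subset\C$ be the closed cone $0\le\arg y\le2\pi/3$. For $K\ge2$, we say that $B$ is \emph{$K$-sectorial} if $B'\ge|k|^2/K$ and $|\Im(\zeta B)|\le KB'$ on $X_G$. This property is preserved by adding $[y]$ with $y\in\Sigma^E$. On the convex set $\{B'>0\}$ we use the branch of $\log\det$ which is real on real forms.

\begin{lem}\label{linear}
Let $B$ be $K$-sectorial. With constants depending only on $G$ and $K$:
\begin{enumerate}
\item $B/H^S$ is $K$-sectorial and $|B/H^S|\le C|B|$. Moreover $|\det B|_{H^S}|\asymp\det B'|_{H^S}$ and $|\log\det B|_{H^S}|\le C\log(2+|B|)$.
\item For $y\in\R_{\ge0}^E$, one has $|(B+[y])/H-q_G(y)|\le C|B|$.
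\end{enumerate}
\end{lem}

\begin{proof}
In a basis orthonormal for $B'$, we have $\zeta B=1+\ii A$ with $A$ real symmetric of norm at most $K$, and likewise on every subspace. This gives the claims on determinants. It also gives $|b|\le(1+K)B'(k)^{1/2}$ and $\|(B|_{H^S})^{-1}\|\le1$ in \eqref{schur}, whence $|B/H^S|\le C|B|$. If $\tilde k$ is the critical point over a real flow, then $\Im\tilde k\in H^S$. So the critical value is $B(\tilde k,\overline{\tilde k})=B(\Re\tilde k)+B(\Im\tilde k)$, and $B/H^S$ is $K$-sectorial.

For (2) we may assume $y>0$. Apply \eqref{schur} to $B+[y]$ and the minimizing flow $k$ of $[y]$. Since $k$ is orthogonal to $H$ for $[y]$, the difference to be estimated is $B(k)-{}^tb\,((B+[y])|_H)^{-1}b$. The inverse still has norm at most one in our basis, and $k$ is bounded by \eqref{current}.
\end{proof}

Let $\sT_G$ be the set of triples $\beta=(B,a,\ell)$ with $B'>0$ and $a,\ell\in\C$. We write $\sT_n$ if $G$ has no edge. For $y\in\Sigma^{E\setminus S}$, the \emph{contraction} of $\beta$ is
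\[
\gamma_S(\beta,y)=\Big((B+[y])/H^S,\ a+\log\det(B+[y])|_{H^S},\ \ell+\sum y_e\Big)\in\sT_{G_S},
\]
and we put $\gamma=\gamma_\emptyset$. By the block formula for determinants, contraction is transitive: the edges may be contracted in several stages. Triples $\beta_v\in\sT_{n_v}$ at the vertices have a sum $\sum\beta_v\in\sT_G$. On such a sum, $\gamma_S$ acts separately on each connected component of $G\setminus S$. Finally, for $\bk\in\Sym^2X_G\otimes\C$ we set
\[
\be_{\bk,\mu}(\beta)=\exp\big(-B(\bk)-Da/2-\mu\ell\big).
\]

\subsection{Sectors}
A \emph{sector} for positive variables $x_1,\dots,x_r$ is the region defined by a total ordering of $x_1,\dots,x_r,1$. The ratios $\rho_i\in(0,1)$ of consecutive terms are coordinates on it, and $\prod dx_i/x_i=\prod d\rho_i/\rho_i$. Each $\rho_i$ corresponds to a \emph{cut} of the ordering. Varying $\rho_i$ alone rescales the side of the cut which does not contain $1$. We often use that a Laurent polynomial in $\rho$ which is bounded on the cube is a polynomial.

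\begin{lem}\label{greedy}
Consider a sector for a set of variables containing the $y_e$. For a cut, let $U$ be the set of edges above it.
\begin{enumerate}
\item $\psi_G=mv$, where $m$ is a monomial in $y$ of degree $h_U$ in $y_U$ for every cut, and $v\ge1$ is a polynomial in $\rho$.
\item If $B$ is $K$-sectorial, then $\det(B+[y])|_H=mv_B$, where $m$ is a monomial in the variables $y_e>1$, of degree $h_U$ in $y_U$ for every cut above $1$, and $v_B$ is a polynomial in $(B,\rho)$ with $|v_B|\ge c(G,K)>0$.
\end{enumerate}
Part (2) also holds on $H^S$, for the variables $(y_e)_{e\notin S}$, with $h_U$ replaced by the rank $r_U$ of the linear forms $(k_e)_{e\in U}$ on $H^S$.
\end{lem}

\begin{proof}
The rank of $(k_e)_{e\in U}$ on $H$ is $h_U$. By the Cauchy--Binet formula, $\psi_G$ is a sum of monomials indexed by the bases of the matroid $(k_e|_H)$. Likewise $\det(|k|^2+[y])|_H$ is a positive combination of the monomials indexed by its independent sets. The greedy algorithm, run in decreasing order of the $y_e$ and stopped at $1$ in the second case, yields a monomial $m$ that dominates the others on the whole sector. It has the stated degrees. By Lemma \ref{linear}, $cm\le|\det(B+[y])|_H|\le C(1+|B|)^hm$. Thus $v$ and $v_B$ are bounded Laurent polynomials in $\rho$. The proof for $H^S$ is the same.
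\end{proof}

We say that $f$ is \emph{of sector type} if on each sector $f=u\prod\rho_i^{c_i}$, where the $\rho_i$ are divided into \emph{regular} and \emph{passive} variables, $\Re c_i>0$ for the passive ones, and $u$ is bounded together with all its derivatives in the regular ones. The regularized integral $\reg f$ is the sum over the sectors of $\int f\prod d\rho_i/\rho_i$, continued analytically in the regular exponents by iterating
\begin{equation}\label{parts}
\int_0^1\rho^{c-1}u\,d\rho=\frac{u(1)}c-\frac1c\int_0^1\rho^c\,\partial_\rho u\,d\rho .
\end{equation}
The continuation has at most a simple pole at $c=-j$, for $j=0,1,\dots$, with residue $\partial_\rho^ju(0)/j!$. It is $O(|\Im c|^{-1})$ in vertical strips. Away from the poles, it is unchanged if integral powers of $\rho_i$ are moved into $u$. It is therefore additive for functions whose regular exponents agree modulo $\Z$.

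\begin{lem}\label{scaleless}
Let $F(x)$ be of sector type with all variables regular, and let $y$ be a further variable. For generic exponents, $\reg y^cF(x)=0$.
\end{lem}

\begin{proof}
Fix a sector for $x$, with ordered terms $\xi_0>\dots>\xi_r$. The positions of $y$ above $\xi_0$, between $\xi_i$ and $\xi_{i+1}$, and below $\xi_r$ contribute the regularized integrals over this sector of $F$ times $-\xi_0^c/c$, $(\xi_i^c-\xi_{i+1}^c)/c$ and $\xi_r^c/c$. Indeed, each identity holds on the nonempty open set of exponents where that piece converges. The sum telescopes to zero.
\end{proof}

\subsection{Feynman integrals}\label{sec:feyn}
Put $K_G(B)=(\det B|_H)^{-D/2}\exp(-(B/H)(\bs))$. For Euclidean momenta in $\R^D$ and real $B>0$, this is the Gaussian integral of $e^{-B(\bk)}$ over the loop momenta, with measure $\pi^{-D/2}d^Dk$ for each loop. Accordingly, for a polynomial $N(\bk,\mu)$ one defines
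\begin{equation}\label{feyn}
I_G[N]=\int_{\R_{>0}^E}\big(N(-\partial_B,\mu)K_G\big)([Y])\,e^{-\mu|Y|}\,dY .
\end{equation}
We always impose the following infrared condition, which passes from $G$ to each $G_S$:
\begin{equation}\label{IR}
\Re\mu>0,\quad\text{or}\quad\mu=0\ \text{ and }\ h_U\Re D>2|U|\ \text{ for all }\emptyset\ne U\subset E.
\end{equation}
Let $I_G^\epsilon[N]$ be the same integral with $\prod Y_e^{\epsilon_e}$ inserted, for small $\epsilon\in\C^E$. We write
\[
\epsilon_U=\sum_{e\in U}\epsilon_e,\qquad c_U=h_UD/2-|U|-\epsilon_U.
\]

\begin{lem}\label{soft}
The integrand of $I_G^\epsilon[N]$ with respect to $\prod dY_e/Y_e$ is of sector type, the cuts above $1$ being passive. Its regularized integral is meromorphic in $(D,\epsilon)$, and holomorphic at $(D,0)$ if $D\notin\Q$.
\end{lem}

\begin{proof}
We have $(N(-\partial_B,\mu)K_G)([Y])=R(Y)K_G([Y])$, where $R$ is a polynomial in $D$, $\bs$, $\mu$, the entries of $([Y]|_H)^{-1}$ and the minimizing flows. So $R$ is a polynomial in $Y$ divided by a power $\psi_G^d$. By \eqref{current}, it stays bounded when a passive variable tends to zero. Hence it contains no negative powers of these variables.

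Let $U_0=\{e:Y_e>1\}$ and $\Phi=q_{G_{U_0}}(Y_{U_0})(\bs)+\mu|Y_{U_0}|$. Then $\Phi$ depends only on the passive variables, and $|e^{-\Phi}|\le e^{-\Re\mu|Y_{U_0}|}$. The function $q_G(Y)(\bs)+\mu|Y|-\Phi$ is bounded, and it is rational with denominator $\psi_G\psi_{G_{U_0}}$. By Lemma \ref{greedy}, it is smooth on the closed cube.

A passive cut with the edges $U$ above it thus has exponent $c_U$. If $\Re\mu>0$, the factor $e^{-\Phi}$ lets us raise this exponent at will, and otherwise $\Re c_U>0$ by \eqref{IR}. A regular cut with the edges $T$ below it has exponent $|T|+\epsilon_T-(h-h_{E\setminus T})(D/2+d)$. For $\epsilon=0$ and $D\notin\Q$, this is not a nonpositive integer.
\end{proof}

From now on $I_G[N]$ means the regularized integral. For $\Re\mu>0$, the exponents show that \eqref{feyn} converges when $\Re D\ll0$, so this is the usual dimensional regularization. For $\mu=0$ it is the limit of the latter as $\mu\to0^+$, by dominated convergence. In both cases, if $N$ is homogeneous of degree $j$, then $I_G[N]$ is positively homogeneous of degree $hD/2-|E|+j$ in $(\bs,\mu)$.

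\section{Degeneration of curves}\label{sec:deg}

\subsection{Coherent metrics and heights}
The stack $\Mb_{g,n}$ is smooth and proper over $\Z$, with geometrically irreducible fibres, and $\delta$ has relative normal crossings. In particular, the only units on a product of such stacks are $\pm1$; see \cite{Kn} and \cite[Thm.~3.1, Cor.~3.2]{Fr}. Let $\T_i$ be the tangent line at the $i$-th marked point. For the clutching map $\xi\colon\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$ of a stable graph, there are standard isomorphisms over $\Z$, unique up to sign \cite{Kn}:
\begin{equation}\label{clutch}
\xi^*\T_i\simeq\T_i,\qquad \xi^*\lambda\simeq\boxtimes_v\lambda,\qquad
\xi^*\sO(\delta)\simeq\big(\boxtimes_v\sO(\delta)\big)\otimes\bigotimes_e\T_{e^+}\otimes\T_{e^-}.
\end{equation}
The second comes from taking residues at the nodes. In the third, if the node $e$ has equation $z_ew_e=\hat t_e$, the factor $1/\hat t_e$ of a local generator corresponds to $\partial_{z_e}\otimes\partial_{w_e}$. Smooth metrics on these bundles, for varying $(g,n)$, are called \emph{coherent} if they are compatible with permutations of the marked points and the maps \eqref{clutch} are isometries.

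Let $C$ be a smooth marked curve and $z_i$ a coordinate centred at $\sigma_i$. For $p\in X_n$ there is a real harmonic function $u_p$ on $C\setminus\{\sigma_i\}$, unique up to a constant, with
\[
u_p=-p_i\log(\|\partial_{z_i}\|\,|z_i|)+c_i+o(1)\quad\text{at }\sigma_i.
\]
The \emph{regularized height} is $Q(p)=\sum p_ic_i$. Taking $u_p=\sum p_j\mathfrak g_{\mathrm{Ar}}(\sigma_j,\cdot)$, we see that $Q(p)$ differs from $\sum p_ip_j\mathfrak g'_{\mathrm{Ar}}(\sigma_i,\sigma_j)$ by a combination of the $p_i^2$. So $Q(\bs)=\ii\sF$ on shell. We normalize the $L^2$ product of differentials as $\frac{\ii}{4\pi}\int\omega\wedge\overline{\omega'}$, and put
\[
\tau(C)=(Q,\log\Psi,L).
\]

Let $C_0$ be a stable marked curve with dual graph $G$, and let $\Delta$ be a small neighbourhood of $0$ in the base of its versal deformation. Let $\Delta_S$ be the locus where exactly the nodes in $S$ persist. For $s\in\Delta_S$, the normalization of the fibre is a union of smooth marked curves $C_{s,v}$ indexed by the vertices of $G_S$.

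\begin{prop}\label{local}
Assume that the metrics are coherent and that $Q$ is positive definite for each $C_{0,v}$. After shrinking $\Delta$, there are smooth coordinates $((t_e)_{e\in E},s')$, with $t_e/\hat t_e$ smooth and positive, and a smooth map $\beta\colon\Delta\to\sT_G$ such that, with $y_e=-\log|t_e|$,
\begin{equation}\label{factor}
\sum_v\tau(C_{s,v})=\gamma_S\big(\beta(s),(y_e)_{e\notin S}\big)\qquad\text{for all }S\subset E,\ s\in\Delta_S.
\end{equation}
\end{prop}

\begin{proof}
Choose holomorphic coordinates $((\hat t_e),s')$ on $\Delta$, and disjoint charts of the family of the form $z_ew_e=\hat t_e$, $|z_e|,|w_e|<2$ at the nodes and $|z_i|<2$ at the marked points. The function $\chi_e=\|\partial_{z_e}\|\,\|\partial_{w_e}\|$ is smooth on $\{\hat t_e=0\}$. Extend it to $\Delta$ independently of $\hat t_e$, and put $t_e=\chi_e\hat t_e$. Then $\ell=L-\sum y_e$ extends smoothly to $\Delta$, and the third isometry in \eqref{clutch} gives the last component of \eqref{factor}.

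For a differential $\omega$ on a smooth marked curve, with at most simple poles at the marked points and real residues $p_i$, define
\[
\sE(\omega)=\lim_{r\to0}\Big(\frac{\ii}{4\pi}\int_{C_r}\omega\wedge\bar\omega+\sum p_i^2\log r\Big),
\]
where $C_r$ is the complement of the discs $\|\partial_{z_i}\||z_i|<r$. The form $\omega_p=-2\partial u_p$ has residues $p_i$ and imaginary periods. By Stokes' theorem, $\sE(\omega_p)=Q(p)$ and $\omega_p$ is orthogonal to all holomorphic differentials.

Choose $g_v$ disjoint $a$-cycles on each $C_{0,v}$, outside the charts, and transport them to the nearby fibres. To a section $\omega$ of the dualizing sheaf with simple poles allowed at the $\sigma_i$, attach its periods, divided by $2\pi\ii$, on the unit circles of the charts and on the $a$-cycles. This defines a holomorphic map from the vector bundle of such sections to $X\otimes\C$, where $X=X_G\oplus\R^{g-h}$. It is an isomorphism at $s=0$, hence on $\Delta$. Let $\omega_k(s)$ be the section with periods $k\in X$.

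We compute the energy of $\omega_k$. Outside the unit discs and the necks $|z_e|,|w_e|\le1$, the family is a smooth bundle of compact surfaces with boundary, which contributes a smooth function of $s$. On a neck we can write
\[
\omega_k=\Big(k_e+\sum_{j\ge1}a_j(s)z_e^j+\sum_{j\ge1}b_j(s)w_e^j\Big)\frac{dz_e}{z_e},
\]
with $a_j,b_j$ holomorphic and $O((2/3)^j)$. If $t_e\ne0$, the neck contributes
\[
k_e^2y_e+k_e^2\log\chi_e+\sum_{j\ge1}\frac{|a_j|^2+|b_j|^2}{2j}\big(1-|\hat t_e|^{2j}\big).
\]
If $t_e=0$, the two discs of the normalization contribute the same expression without its first term. The series is smooth in $s$ by Cauchy's estimates. The discs at the marked points give smooth terms in the same way. So there is a smooth family of real quadratic forms $\widetilde B_s$ on $X$ such that
\begin{equation}\label{energy}
\sum_v\sE(\omega_k|_{C_{s,v}})=\widetilde B_s(k)+\sum_{e\notin S}y_ek_e^2,\qquad s\in\Delta_S.
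\end{equation}

The kernel $\widetilde H^S=H^S\oplus\R^{g-h}$ of $X\to X_{G_S}$ parametrizes, after complexification, the holomorphic differentials on $\coprod C_{s,v}$. For a flow $(p_v)$ on $G_S$, the collection $(\omega_{p_v})$ has imaginary periods, so it equals $\omega_k$ for a real $k$ above that flow. By orthogonality, this $k$ minimizes \eqref{energy} in its fibre. Thus the Schur complement of \eqref{energy} along $\widetilde H^S$ is $\sum_vQ(C_{s,v})$.

The $L^2$ product is real on $\widetilde H^S$. Indeed, the $a$-cycles and the neck circles are disjoint, and a holomorphic differential with no periods on them is zero, so they span a Lagrangian subspace of $H_1(\coprod C_{s,v},\R)$. The classes $\Re\omega_k$ annihilate this subspace. Hence $\int\Re\omega_k\wedge\Re\omega_{k'}=0$, and this integral is a nonzero multiple of the imaginary part of the $L^2$ product. Let $\eta$ be the frame of $\lambda$ given by an integral basis of $\widetilde H^\emptyset$. Under \eqref{clutch}, it corresponds up to sign to the frame given by an integral basis of $\widetilde H^S$. Therefore the determinant of \eqref{energy} on $\widetilde H^S$ equals $\|\eta\|^2\prod_v\Psi(C_{s,v})$.

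By transitivity of Schur complements, \eqref{factor} holds with
\[
\beta(s)=\big(\widetilde B_s/\R^{g-h},\ \log\det\widetilde B_s|_{\R^{g-h}}-\log\|\eta\|^2,\ \ell\big).
\]
Finally $\beta(0)=\sum\tau(C_{0,v})$ lies in the open set $\sT_G$, and so does $\beta(s)$ for small $s$.
\end{proof}

For $S=\emptyset$, Lemma \ref{linear}(2) now gives $Q=\phi_G/\psi_G(y)+O(1)$, which recovers \cite[Thm.~1.1]{ABBF}. What we shall use is that a single smooth map $\beta$ serves for all the strata.

\begin{prop}\label{metrics}
There are coherent metrics for which $Q$ is positive definite on every $\sM_{g,n}$.
\end{prop}

\begin{proof}
On the point $\Mb_{0,3}$, give the norm $1$ to the canonical generator of $\lambda$, the norm $e^{-3}$ to $1_\delta$, and the norm $e$ to the integral generators of the $\T_i$. Using $u_p=-p_1\log|z|-p_2\log|z-1|$, we find $\tau=(\sum p_i^2,0,3)$.

We continue by induction on $3g-3+n$. In a chart, \eqref{clutch} prescribes the logarithm $f$ of the norm of a frame on each hyperplane $\hat t_e=0$. These prescriptions agree on intersections by the induction hypothesis. The function $\sum_{S\ne\emptyset}(-1)^{|S|+1}f|_{\hat t_S=0}$ is a smooth extension. Average these extensions over the automorphism groups, patch them by a partition of unity, and average over permutations. This yields coherent metrics on $\Mb_{g,n}$.

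By Proposition \ref{local}, $Q$ is then positive definite near the boundary. Multiplying the metrics on all $\T_i$ by $e^f$ adds $f\sum p_i^2$ to $Q$. It suffices to take $f\ge0$ symmetric, compactly supported in $\sM_{g,n}$, and large on the remaining compact set.
\end{proof}

We fix these metrics for the rest of the paper.

\subsection{The Polyakov measure}\label{sec:polyakov}

\begin{defn}\label{logdens}
A \emph{logarithmic density} on $\Mb_{g,n}$ is a density on $\sM_{g,n}$ which in each chart has the form $u\prod_e\frac{d^2t_e}{2\pi|t_e|^2}\,ds'$, with $u$ smooth on $\Delta$. Its \emph{residue} along $\Delta_S$ is obtained by restricting $u$ and deleting the factors with $e\in S$. The residues define a density $\Res_G\kappa$ on $\prod_v\sM_{g_v,n_v}$ for each $G$.
\end{defn}

Here $d^2t_e$ and $ds'$ are Lebesgue measures, so that $d^2t_e/|t_e|^2=dy_e\,d\theta_e$. Neither notion changes if $t_e$ is multiplied by a smooth nonvanishing function, because the Jacobian matrix is block triangular along $\Delta_S$. In particular we may use either $t_e$ or $\hat t_e$.

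Let $\mathcal K$ be the canonical bundle of $\Mb_{g,n}$ and $\sN=\lambda^{-13}\otimes\sO(\delta)\otimes\bigotimes_i\T_i$. The formula for the canonical class \cite[Ch.~XIII, Thm.~7.15]{ACG} says that $\mathcal K(\delta)\otimes\sN$ is trivial over $\C$. Its sections over $\Z$ thus form a free module of rank one. The divisor of a generator is vertical, hence a sum of whole fibres, hence empty. This generator is the \emph{Mumford form}. Writing it locally as $\Omega\otimes b$, with $\Omega$ a logarithmic top form, we define the positive logarithmic density
\[
d\kappa_{g,n}=(4\pi)^{-(3g-3+n)}\,\|b\|^2\,|\Omega\wedge\overline\Omega| .
\]
Note that $\kappa_{0,3}=1$. If we use instead the $L^2$ metric on $\lambda$ and give $1_\delta$ the norm one, we obtain $e^{2L}\Psi^{-13}\kappa_{g,n}$. Up to a constant, this is the Polyakov measure in the form of Belavin and Knizhnik \cite{BK}, with the marked points integrated against the area elements $\|\partial_{z_i}\|^2d^2z_i$.

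\begin{prop}\label{residue}
$\Res_G\kappa_{g,n}=\prod_v\kappa_{g_v,n_v}$.
\end{prop}

\begin{proof}
The Poincar\'e residue identifies $\xi^*\mathcal K(\delta)$ with $\boxtimes_v\mathcal K(\delta)$, and \eqref{clutch} gives an isometry $\xi^*\sN\simeq\boxtimes_v\sN$. Both are defined over $\Z$. The pullback of the Mumford form and the product of the Mumford forms of the vertices generate the same line bundle, so they agree up to sign. The constants match because $(4\pi)^{-1}|dt\wedge d\bar t|=d^2t/2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Y$ stay in a compact subset of $\R_{>0}^E$, so that the $t_e$ are exponentially small. By \eqref{factor} for $S=\emptyset$ and for $S=E$,
\[
\ap Q=q_G(Y)+O(\ap),\quad \ap L=|Y|+O(\ap),\quad
\ap^h\Psi=\psi_G(Y)\prod_v\Psi(C_{(0,s'),v})+O(\ap).
\]
Since $\ap^{|E|}dy=dY$, the result follows from Proposition \ref{residue}.
\end{proof}

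\section{The asymptotic of graph integrals}\label{sec:asym}

\begin{defn}
A complex measure $\bw$ on $\sT_G$ is \emph{tame} if it is supported on $K$-sectorial triples for some $K$, and $\int e^{c(|B|+|\ell|)+M|a|}d|\bw|<\infty$ for some $c>0$ and all $M$.
\end{defn}

\begin{ex}\label{tameex}
Let $\sigma$ be a finite measure with compact support in $\sT_G$, let $y\in\Sigma^{E\setminus S}$ range over a product of rays, and let $F(\beta,y)=O(e^{-|y|})$. By Lemma \ref{linear}(1), the image of $F\,d\sigma\,dy$ under $\gamma_S$ is tame.
\end{ex}

To a tame measure on $\sT_G$ we attach the integral
\[
J_G[\bw](\ap)=\int_{\R_{>0}^E}\int\be_{\ap\bs,\ap\mu}\big(\gamma(\beta,y)\big)\,d\bw(\beta)\,dy .
\]
For $S\subset E$, write $\gamma_S(\beta,y)=(B_S,a_S,\ell_S)$ and consider the formal series
\begin{equation}\label{hard}
N_S[\bw](\bk,\mu)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\R_{>0}^{E\setminus S}}\int\big(B_S(\bk)+\mu\ell_S\big)^je^{-Da_S/2}\,d\bw\,dy .
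\end{equation}

\begin{thm}\label{regions}
If $G\setminus S$ has no bridge, each term of \eqref{hard} converges for $\Re D\gg0$ and continues meromorphically to all $D$, with only rational poles. Under \eqref{IR}, the integral $J_G[\bw]$ converges absolutely for small $\ap$, and
\[
J_G[\bw](\ap)\sim\sum_{S:\ G\setminus S\ \mathrm{bridgeless}}\ap^{h_SD/2-|S|}\,I_{G_S}\big[N_S[\bw](\ap\bk,\ap\mu)\big].
\]
\end{thm}

\begin{proof}
By homogeneity we may rescale $\ap$, and assume that $\eta=|\bs|+|\mu|$ is small and that $\ap<1$. Let $J^\epsilon$ be the integral with $\prod y_e^{\epsilon_e}$ inserted. It is the integral of
\[
f=\prod_ey_e^{1+\epsilon_e}\int\be_{\ap\bs,\ap\mu}(\gamma(\beta,y))\,d\bw
\]
against $\prod dy_e/y_e$. We use sectors for the variables $y_e$ and $1/\ap$. A cut is called \emph{high} if it is above $1/\ap$, \emph{low} if it is below $1$, and \emph{middle} otherwise. Then $\ap$ is the product of the middle variables.

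\smallskip
\emph{Step 1: the integrand in a sector.} We claim that $f$ is of sector type with the high cuts passive. The exponent of a middle cut is $c_S$, where $S$ is the set of edges above it. That of a low cut is $|T|+\epsilon_T$, where $T$ is the set of edges below it.

Let $U_0=\{e:y_e>1/\ap\}$ and $\Phi=\ap\big(q_{G_{U_0}}(y_{U_0})(\bs)+\mu|y_{U_0}|\big)$, which is a function of the high variables alone. In the notation of Lemma \ref{greedy}(2),
\[
\be_{\ap\bs,\ap\mu}(\gamma(\beta,y))=m^{-D/2}e^{-\Phi}\cdot e^{-Da/2}v_B^{-D/2}e^{-\Theta},
\]
where
\[
\Theta=\ap\big(((B+[y])/H)(\bs)+\mu\ell+\mu|y|\big)-\Phi .
\]
Lemma \ref{linear}(2) and the Lipschitz property of $q_G$ give $|\Theta|\le C\eta(1+|B|+|\ell|)$. By Lemma \ref{greedy}, $\Theta$ is a Laurent polynomial in $\rho$, with coefficients polynomial in $(B,\ell)$, divided by $v_Bv$, where $v$ comes from $\psi_{G_{U_0}}$. As $\Theta$ is bounded in $\rho$, the numerator is a polynomial. So each $\rho$-derivative of $\Theta$ is bounded by a polynomial in $|B|+|\ell|$. The same holds for $v_B^{-D/2}$. For small $\eta$, tameness therefore shows that $\int e^{-Da/2}v_B^{-D/2}e^{-\Theta}d\bw$ is smooth on the closed cube and entire in $D$.

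The monomial $m^{-D/2}\prod y_e^{1+\epsilon_e}$ has the stated exponents. The high variables are handled by \eqref{IR}, as in Lemma \ref{soft}. This proves the claim and the absolute convergence.

\smallskip
\emph{Step 2: the Mellin transform.} Let $Z(z)=\int_0^1\ap^{z-1}J^\epsilon(\ap)\,d\ap$ for $\Re z\gg0$. In each sector, the factor $\ap^z$ adds $z$ to the middle exponents. So $Z$ continues meromorphically, with poles among the points $z=-c_S-j$, $j\ge0$. Let $M$ and $D_0$ be as in the definition of $\sim$. We claim that
\begin{equation}\label{mellin}
J^\epsilon(\ap)=\sum_{\Re z>-M}\Res_z\big(\ap^{-z}Z(z)\big)+O(\ap^M),
\end{equation}
uniformly for $(D,\epsilon)$ near $(D_0,0)$. If a sector has at least two middle variables, its contribution to $Z$ is $O(|\Im z|^{-2})$ in vertical strips, by \eqref{parts}. We may then invert the Mellin transform and move the contour to $\Re z=-M$. If it has only one, that variable is $\ap$, and \eqref{mellin} for this sector is Taylor's formula. The sum of residues is an integral over a fixed closed contour, so it is holomorphic at $(D_0,0)$.

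\smallskip
\emph{Step 3: the residues.} Take $\epsilon$ generic, so that different sets $S$ give different poles. Fix $S$ and put $Y_e=\ap y_e$ for $e\in S$. The sectors with a middle cut whose upper edges are $S$ correspond bijectively to pairs of a sector for $Y_S$ and a sector for $y_{E\setminus S}$. The variables other than the variable $\rho_S$ of that cut are the coordinates of these two sectors. When they are fixed, $\rho_S$ is proportional to $\ap$. Hence, if $\sum_j\ap^{c_S+j}f_{S,j}$ is the expansion of $f$ at fixed $Y_S$ and $y_{E\setminus S}$, the residue of $Z$ at $-c_S-j$ is the regularized integral of $f_{S,j}$ over these pairs of sectors.

By transitivity of contraction,
\[
\be_{\ap\bs,\ap\mu}(\gamma(\beta,y))=\ap^{h_SD/2}\,e^{-Da_S/2}\,K_{G_S}([Y]+\ap B_S)\,e^{-\mu|Y|-\ap\mu\ell_S}.
\]
Expanding in $\ap$ writes $f_{S,j}$ as a finite sum of products. The first factor of each is the integrand of some $I^\epsilon_{G_S}[N]$, with $N$ a monomial of degree $j$. The second is the integrand of the coefficient of $N$ in \eqref{hard}, of the form
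\[
F(y)=\prod_{e\notin S}y_e^{1+\epsilon_e}\int P(B_S,\ell_S)\,e^{-Da_S/2}\,d\bw,
\]
with $P$ homogeneous of degree $j$. We have $|B_S|+|\ell_S|\le C(|B|+|\ell|+|y|)$. Thus $P(B_S,\ell_S)/\max(1,y_e)^j$ is bounded in $\rho$, and the argument of Step 1 applies to it. It shows that $F$ is of sector type with all variables regular. The exponents are $|T|+\epsilon_T$ for cuts below $1$, and $r_UD/2-|U|-\epsilon_U-j$ for cuts above $1$. So the residue is the sum of the products $I^\epsilon_{G_S}[N]\cdot\reg F$.

Suppose that $e$ is a bridge of $G\setminus S$. Then $k_e$ vanishes on $H^S$, so $a_S$ is independent of $y_e$, while $B_S$ and $\ell_S$ are affine in $y_e$. Lemma \ref{scaleless} gives $\reg F=0$.

If there is no bridge, then $r_U\ge1$ for all nonempty $U$. So $\reg F$ is an ordinary integral for $\Re D\gg0$, and it is holomorphic at $(D,0)$ for $D\notin\Q$. This proves the first assertion. By Lemma \ref{soft}, we may now let $\epsilon\to0$ in \eqref{mellin} for $D\notin\Q$. The sum of residues becomes the truncation of the stated series, and by Step 2 it is holomorphic at $D_0$.
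\end{proof}

\section{Convergence of the integrals}\label{sec:conv}

\subsection{Localization}
A \emph{test function} is a holomorphic function $\varphi$ on $\sT_n$ such that, for every stable graph with $n$ legs, $\varphi(\gamma(\beta,y))$ decays exponentially in $y\in\R_{\ge0}^E$, locally uniformly in $\beta$. By Lemma \ref{linear}, $\be_{\bs,\mu}$ is a test function if $\Re\mu>0$. In particular, \eqref{ampl} converges.

Let $\kappa$ be a logarithmic density. Cover $\Mb_{g,n}$ by finitely many orbifold charts $[\Delta/\Gamma]$ as in Proposition \ref{local}. We take them so small that $|t_e|<1$ and that $\beta(\Delta)$ is relatively compact in a polydisc whose closure lies in $\sT_G$. Choose a smooth partition of unity, and let $\chi$ be its member in a given chart.

By Cauchy's formula, every holomorphic function $f$ on $\sT_G$ satisfies
\[
f(\beta(s))=\int f(\beta)\,c(s,\beta)\,d\sigma(\beta),
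\]
where $\sigma$ is the Haar measure of the distinguished boundary of the polydisc and $c$ is smooth. With $u$ as in Definition \ref{logdens}, put
\[
F(\beta,r)=\frac1{|\Gamma|}\int\big(\chi\,u\,c(\cdot,\beta)\big)\big((r_ee^{\ii\theta_e})_e,s'\big)\prod_e\frac{d\theta_e}{2\pi}\,ds'.
\]
This function is smooth, and even in each $r_e\in\R$. Let $P_e$ be the operator which sets $r_e=0$, and let $P_S=\prod_{e\in S}P_e$. By \eqref{factor} and transitivity, every test function satisfies
\begin{multline}\label{chart}
\frac1{|\Gamma|}\int_{\Delta_S\times\R_{>0}^S}\chi\,\varphi\Big(\gamma\Big(\sum_v\tau(C_{s,v}),y_S\Big)\Big)\,d(\Res\kappa)\,dy_S\\
=\int_{\R_{>0}^E}\int\varphi(\gamma(\beta,y))\,(P_SF)(\beta,e^{-y})\,d\sigma\,dy .
\end{multline}
For $S=\emptyset$, the left side is the contribution of the chart to $\int\varphi(\tau)\,d\kappa$.

\subsection{Local vertices}\label{sec:vertices}
Call a measure on $\sT_n$ \emph{moderate} if it is a finite sum of images under $\gamma$ of measures on sets $Z\times\R_{\ge0}^E$, with $Z\subset\sT_G$ compact, whose total variation projects to at most a constant times $dy$. Test functions are integrable against moderate measures. We write $\equiv$ when two such measures agree on all test functions.

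Let $\bm=(\bm_{g,n})$ be a family of moderate measures invariant under permutations of the legs. Let $\bm_G$ be the image of $\prod_v\bm_{g_v,n_v}$ under the sum map to $\sT_G$. For $c\in\R$, define
\[
(\mathsf F_c\bm)_{g,n}=\sum_G\frac{c^{|E|}}{|\Aut G|}\,\gamma_*(\bm_G\times dy),
\]
where $G$ runs over the stable graphs of type $(g,n)$. By transitivity, these measures are moderate. For the same reason, if $\varphi$ is a test function, then $\varphi(\gamma(\sum\beta_v,y))$ is a test function of each $\beta_v$ when the other variables are fixed. Replacing one vertex at a time, we see that $\mathsf F_c$ respects $\equiv$.

A stable graph $G'$ with a subset $S$ of its edges is the same as the stable graph $G=G'_S$ with a stable graph $G_v$ of type $(g_v,n_v)$ inserted at each vertex. This is an equivalence of groupoids, as in the theory of modular operads \cite{GK}. Hence, for sums of isomorphism invariants of $(G',S)$,
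\begin{equation}\label{groupoid}
\sum_{G'}\frac1{|\Aut G'|}\sum_{S\subset E(G')}\ =\ \sum_G\frac1{|\Aut G|}\sum_{(G_v)}\prod_v\frac1{|\Aut G_v|}.
\end{equation}
It follows that $\mathsf F_c\mathsf F_{c'}=\mathsf F_{c+c'}$, while $\mathsf F_0$ is the identity.

\begin{prop}\label{exact}
There are symmetric tame measures $\bw_{g,n}$ on $\sT_n$, independent of $D$, $\bs$ and $\mu$, such that for $\Re\mu>0$ and $\ap>0$
\[
\sA_{g,n}(\ap\bs,2+\ap\mu)=\sum_G\frac{J_G[\bw_G](\ap)}{|\Aut G|}.
\]
\end{prop}

\begin{proof}
The measures $\ba_{g,n}=\tau_*\kappa_{g,n}$ are symmetric, and they are moderate by Proposition \ref{local}. The stratum of $G$ is the orbifold $[\prod_v\sM_{g_v,n_v}/\Aut G]$. So, by Proposition \ref{residue}, the integral of $\varphi$ against $(\mathsf F_{-1}\ba)_{g,n}$ is the sum over all charts and all $S$ of $(-1)^{|S|}$ times the left side of \eqref{chart}. Therefore
\[
(\mathsf F_{-1}\ba)_{g,n}\equiv\sum_{\text{charts}}\gamma_*\Big(\Big(\prod_e(1-P_e)F\Big)(\beta,e^{-y})\,d\sigma\,dy\Big).
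\]
Since $F$ is smooth and even in each $r_e$, the density on the right is $O(e^{-2|y|})$. Thus the right side is moderate, and it is tame by Example \ref{tameex}. Let $\bw_{g,n}$ be its symmetrization. Then $\bw\equiv\mathsf F_{-1}\ba$, and so $\ba\equiv\mathsf F_1\bw$. Integrating $\be_{\ap\bs,\ap\mu}$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Each $\bw_G$ is tame, since a sum over the vertices of $K$-sectorial forms is $K$-sectorial. Define
\[
V_{g,n}=\sum_{G\ \mathrm{bridgeless}}\frac{N_\emptyset[\bw_G]}{|\Aut G|},
\]
with $G$ of type $(g,n)$. In particular $V_{0,3}=\exp(-\sum s_{ii}-3\mu)$.

Apply Theorem \ref{regions} to each term of Proposition \ref{exact}. We obtain a sum over the pairs $(G',S)$ for which all components $G_v$ of $G'\setminus S$ are bridgeless. The map $\gamma_S$ acts separately on these components, and $\bw_{G'}$ is the image of a product measure. Hence
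\[
N_S[\bw_{G'}](\bk,\mu)=\prod_vN_\emptyset[\bw_{G_v}](\bk_v,\mu).
\]
This holds in each degree for $\Re D\gg0$ by Fubini's theorem, and then for all $D$. Regrouping by \eqref{groupoid} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bcor}]
The exponent $hD/2-|E|$ exceeds $gD/2-(3g-3+n)$ by
\[
\sum_v\big(3g_v-3+n_v-g_vD/2\big).
\]
Stability gives $3g_v-3+n_v\ge g_v$. So, for $\Re D<2$, the excess has positive real part unless $G$ is cubic. For $N=1$ we can take $d=0$ in the proof of Lemma \ref{soft}. As $h-h_{E\setminus T}\le|T|$, all exponents there have positive real part, and $I_G$ converges absolutely. The first claim follows from Theorem \ref{B}.

If $g\ge1$, some cubic graph of type $(g,n)$ has a loop edge $e$. Then $Y_e$ divides $\psi_G$, so the integral defining $I_G$ diverges for $D\ge2$. For real parameters all integrands are positive, and the second claim follows from Theorem \ref{A} and Fatou's lemma.
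\end{proof}

\subsection{General densities}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{Cthm}]
It suffices to write the contribution of each chart as a finite sum of integrals $J_{G_S}[\bw]$, with $\bw$ tame and \eqref{IR} satisfied. We then apply Theorem \ref{regions} and collect isomorphic graphs.

\smallskip
(1) Call $S$ \emph{active} if $\chi u$ does not vanish identically on $\{t_S=0\}$. Let $U$ be a nonempty subset of an active set. Then $u$ is nonzero at some point of $\Delta_U$. Near that point, on a cone where the $y_e$ with $e\in U$ are comparable, we have $\Psi\asymp|y_U|^{h_U}$. Since the mass is finite, $h_UD_0>2|U|$. Thus $G_S$ satisfies \eqref{IR} with $\mu=0$, for every active $S$ and all $D$ near $D_0$.

Now use the identity $1=\sum_SP_S\prod_{e\notin S}(1-P_e)$. Applied to $\chi u$, with $P_e$ setting $t_e=0$, it gives $|\chi u|\le C\sum_{S\ \mathrm{active}}\prod_{e\notin S}|t_e|$. Hence, for $D$ near $D_0$, both sides of \eqref{chart} with $S=\emptyset$ and $\varphi=\be_{\ap\bs,0}$ converge absolutely, and they are equal. Applied to $F$, the identity splits the right side into the terms
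\[
J_{G_S}\Big[(\gamma_S)_*\Big(\Big(P_S\prod_{e\notin S}(1-P_e)F\Big)d\sigma\,dy_{E\setminus S}\Big)\Big],\qquad S\text{ active}.
\]
These measures are tame by Example \ref{tameex}.

A cubic graph $G$ occurs only for $S=E$, in a chart centred at the corresponding point. There $\Gamma=\Aut G$ and the second component of $\beta(0)$ is zero. Cauchy's formula gives $N_G(0,0)=u(0)/|\Aut G|$.

\smallskip
(2) For $\Re w>2$, apply \eqref{chart} to $\be_{\bs,w-2}$ and absorb $e^{2\ell}$ into $F$. The contribution of the chart is
\[
\iint\be_{\bs,w}(\gamma(\beta,y))\,e^{2\sum y_e}F(\beta,e^{-y})\,d\sigma\,dy .
\]
In each variable $r_e$, split the even function $F$ into its constant term, its quadratic term and a remainder $O(r_e^4)$. This writes $e^{2\sum y_e}F$ as a sum, over the partitions $E=T\sqcup S\sqcup R$, of terms
\[
e^{2\sum_{e\in T}y_e}\,F_{T,S}(\beta,y_R),\qquad F_{T,S}=O(e^{-2|y_R|}).
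\]

For $0\le\vartheta\le2\pi/3$, integrate the $y_e$ with $e\in T$ along the ray of argument $\vartheta$. Lemma \ref{linear}(2), applied to the sectorial form $B+[y_T]$, gives
\[
\Re\big((B+[y])/H\big)(\bs)\ge-C|\bs|(1+|y_T|),
\]
and the determinant factor grows at most polynomially. So, for small $\bs$, the rotated integral is holomorphic in $w$ on
\[
\Omega_\vartheta=\{\Re w>0,\ \Re(e^{\ii\vartheta}(w-2))>1/2\}.
\]
If $w$ lies in two of these sets, it lies in all the intermediate ones. Rotating one variable at a time, Cauchy's theorem then shows that the two integrals agree. The union of the $\Omega_\vartheta$ is connected and passes below $2$, and $\Omega_{2\pi/3}$ contains $\{\Re w>0,\ |w|<1/2\}$. This is the required continuation.

For $\vartheta=2\pi/3$ we have $|e^{2y_e}|=e^{-|y_e|}$. By Example \ref{tameex}, the image $\bw$ of $e^{2\sum_Ty_e}F_{T,S}\,d\sigma\,dy_T\,dy_R$ under $\gamma_S$ is tame. At $(\ap\bs,\ap\mu)$, the corresponding term is $J_{G_S}[\bw](\ap)$.
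\end{proof}

\begin{ex}\label{typeII}
Up to constant and kinematic factors, the type II four-graviton amplitudes in genus one and two \cite{GV,DP2} are integrals of the form \eqref{string} against
\[
\frac{|d\Omega\,dz_1dz_2dz_3|^2}{(\Im\Omega)^5}\qquad\text{and}\qquad
\frac{|d\Omega_{11}d\Omega_{12}d\Omega_{22}|^2\,|\mathcal Y|^2}{(\det\Im\Omega)^5}.
\]
Here $\Omega$ is the period matrix, and $\mathcal Y$ is a linear combination of products of two determinants $\omega_1(\sigma_i)\omega_2(\sigma_j)-\omega_2(\sigma_i)\omega_1(\sigma_j)$, in which each marked point occurs once. The forms $d\Omega_{ij}$ and the normalized differentials $\omega_i$ have logarithmic poles. So both measures are squared norms, for the $L^2$ metric on $\lambda$, of sections of $\mathcal K(\delta)\otimes\lambda^{-5}$. They are thus of the form $\Psi^{-5}\kappa$ with $\kappa$ logarithmic. Integrating over the marked points gives a multiple of the Siegel volume, which is finite. Theorem \ref{Cthm}(1) applies with $D_0=10$, and expands both integrals to all orders in massless Feynman amplitudes.
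\end{ex}

\end{document}
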